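\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{Proposition}[theorem]{Proposition}
\newtheorem{Lemma}[theorem]{Lemma}
\newtheorem{Remark}[theorem]{Remark}
\def\p{{\mathbb P}}
\def\e{{\mathbb E}}
\def\P{{\bf P}}
\def\ee{\mathrm{e}}
\def\dd{\mathrm{d}}

\begin{document}

\begin{center}
{\Large\bf Distances in the Bianconi--Barab\'asi network\\ across the condensation threshold}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

{\leftskip=1.5truecm \rightskip=1.5truecm \small

\noindent{\slshape\bfseries Summary.}
We study the distance between two typical vertices of the preferential attachment graph with multiplicative fitness. Suppose that each vertex brings at least two edges. In the fit-get-richer phase the distance is asymptotic to an explicit multiple of $\log\log n$. For regularly varying fitness laws, it equals $4\log^* n+O(1)$ at the condensation threshold, and in the condensation phase it converges in law without any normalization. For the tree, the distance in the condensation phase is asymptotically Gaussian, with mean and variance of order $\log^* n$. We build on the single big jump mechanism that Barral, Hu and Madaule found for branching random walks with a first order phase transition.

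\medskip
\noindent{\slshape\bfseries Keywords.} Preferential attachment, fitness, typical distance, condensation, big jump.

\medskip
\noindent{\slshape\bfseries 2020 Mathematics Subject Classification.} 05C80, 60J80, 60F05.

}

\section{Introduction}

Consider a graph which grows one vertex at a time. Fix an integer $m\ge1$ and a law $\mu\ne\delta_1$ on $(0,1]$ whose support contains $1$. Vertex $j$ has a fitness $F_j$, where $F,F_1,F_2,\dots$ are i.i.d.\ with law $\mu$. Vertex $1$ starts alone, with formal degree $m$. Vertex $i\ge2$ arrives with $m$ edges, called its \emph{slots}, which are attached one after the other to $\{1,\dots,i-1\}$. Each slot picks $j$ with probability proportional to $F_j$ times the current degree of $j$. Let $G_n$ be the multigraph on the first $n$ vertices; it is a tree when $m=1$. This is the network of Bianconi and Barab\'asi \cite{BB}. We are interested in
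$$
d_n:=\mathrm{dist}_{G_n}(U,V),\qquad U,V\ \text{independent and uniform on }\{1,\dots,n\}.
$$

The model has a phase transition, governed by
$$
\varphi(\theta):=\int_0^\infty \ee^{-\theta v}\,\e\big[F\ee^{Fv}\big]\,\dd v,\qquad \rho:=\varphi(1)=\e\Big[\frac F{1-F}\Big]\in(0,\infty].
$$
If $\rho>1$, the \emph{fit-get-richer phase}, the equation $\varphi(\lambda)=1$ has a root $\lambda\in(1,2)$. If $\rho\le1$ we set $\lambda:=1$. When $\rho<1$, the \emph{condensation phase}, a positive fraction of the edges goes to vertices whose fitness tends to $1$. This was predicted in \cite{BB} and proved by Borgs, Chayes, Daskalakis and Roch \cite{BCDR}; see Dereich and Ortgiese \cite{DO} for graphs with several edges per vertex. A quantitative description of this phase is posed as an open problem in \cite{BCDR}.

According to \cite{BB}, one vertex holds a positive fraction of the edges in the condensation phase. The graph would then be close to a star, and its distances would be bounded. Dereich, Mailler and M\"orters \cite{DMM17} proved that there is no such vertex in the tree with regularly varying fitness: the share of the largest degree tends to $0$ in probability. This leaves the order of $d_n$ undecided.

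Without fitness, distances are well understood. Bollob\'as and Riordan \cite{BR} found the diameter $\log n/\log\log n$ for $F\equiv1$ and $m\ge2$. For affine attachment rules with degree exponent $\tau\in(2,3)$, the typical distance is asymptotic to $4\log\log n/|\log(\tau-2)|$, by Dommers, van der Hofstad and Hooghiemstra \cite{DHH} and Dereich, M\"onch and M\"orters \cite{DMM12}. With fitness, the tree with $\rho>1$ is covered by the theory of general branching processes, which gives depths of order $\log n$; see \cite{HJ}. To our knowledge, the order of $d_n$ was not known in any other case. We treat all the remaining cases here.

Our starting point is the work of Barral, Hu and Madaule \cite{BHM}, recently extended by Chen and Hou \cite{CH}. It concerns branching random walks whose Laplace transform blows up before the usual critical equation can be solved. Tilting at the point of explosion gives the steps of the spine a polynomial tail. The extremal particle then makes ordinary steps and one huge jump, and this jump occurs far from the root, where particles are numerous enough to produce it. Our function $\varphi$ behaves in the same way: it is infinite on $(0,1)$, and it never equals $1$ if $\rho<1$. We show that the ancestral line of a typical vertex also makes ordinary steps and one huge jump. The new feature is that the jump leads back to a time which is the logarithm of the current one, so that the pattern repeats itself.

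\medskip

For the finer results we use the assumption of \cite{DMM17}:
\begin{equation}\label{RV}
\varepsilon\mapsto\mu([1-\varepsilon,1])\ \text{ is regularly varying at $0$, with index }\alpha>1.
\end{equation}
For instance, $\mu(\dd f)=\alpha(1-f)^{\alpha-1}\dd f$ has $\rho=1/(\alpha-1)$, so this family meets all three regimes. Let $\log^*n$ be the number of times one must apply $\log$ to $n$ to get a number at most $1$.

\begin{theorem}\label{T:graph}
Let $m\ge2$.

(i) For every $\mu$,
$$
\frac{d_n}{\log\log n}\longrightarrow\frac4{|\log(\lambda-1)|}\qquad\text{in probability},
$$
where the limit is $0$ if $\rho\le1$.

(ii) If $\rho=1$ and \eqref{RV} holds, the sequence $(d_n-4\log^*n)$ is tight.

(iii) If $\rho<1$ and \eqref{RV} holds, $d_n$ converges in law to $2+D+D'$, where $D,D'$ are independent copies of the finite random variable $D\ge1$ defined below. In particular, $\p(d_n=4)\to(1-\rho^m)^2$.
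\end{theorem}

\begin{theorem}\label{T:tree}
Let $m=1$ and assume \eqref{RV}.

(i) If $\rho=1$, then $\log d_n/\log\log n\to\min(1,\alpha-1)$ in probability.

(ii) If $\rho<1$, then
$$
\frac{(1-\rho)\,d_n-2\log^*n}{\sqrt{2\rho\log^*n}}\longrightarrow\mathcal N(0,1)\qquad\text{in law}.
$$
\end{theorem}

So the prediction of bounded distances is correct for $m\ge2$ and false for the tree.

\begin{Remark}
For the critical tree we only obtain the exponent. We do not study the diameter, and we do not know how far \eqref{RV} can be weakened.
\end{Remark}

We now define $D$. Let $\Gamma_m$ be the Gamma law with shape $m$ and scale $1$. Build a random tree $\mathcal T$ whose vertices are either \emph{hubs}, which are leaves, or have a type $(a,f,\xi)$. We call $a$ the age. The type of the root has law $\ee^{-a}\dd a\otimes\mu\otimes\Gamma_m$. All the following choices are independent.
\begin{itemize}
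\item Each free out-edge of a vertex of age $a$ leads to a hub with probability $1-\rho$. Otherwise it leads to a new vertex of type $(a+v,f',\xi')$, chosen according to the measure $f'\ee^{-(1-f')v}\,\dd v\,\mu(\dd f')\,\Gamma_{m+1}(\dd\xi')$, which has mass $\rho$.
\item A vertex of type $(a,f,\xi)$ has new in-neighbours, whose ages $a'$ form a Poisson process on $(0,a)$ with intensity $\xi f\ee^{f(a-a')}\dd a'$. Their other two coordinates have law $\mu\otimes\Gamma_m$.
\item A new in-neighbour has $m-1$ free out-edges. Every other vertex with a type has $m$.
\end{itemize}
Let $D$ be the distance from the root to the nearest hub. Following out-edges only gives $\p(D>r)\le\rho^{m+\dots+m^r}$, with equality for $r=1$.

The tree $\mathcal T$ is a version with fitness of the P\'olya-point graph of Berger, Borgs, Chayes and Saberi \cite{BBCS}. The following representation replaces their P\'olya urn description. It combines two classical facts.

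Let $(F_j,\xi_j)_{j\ge1}$ be i.i.d.\ with law $\mu\otimes\Gamma_m$, and let $(e_l)_{l\ge1}$ be independent standard exponential variables. We call these data the \emph{environment}. Put $\tau_1=0$ and define recursively
$$
M(t):=\#\{j:\tau_j<t\},\qquad w_j(t):=\xi_jF_j\ee^{F_j(t-\tau_j)},\qquad W(t):=\sum_{j\le M(t)}w_j(t),
$$
$$
A(t):=\int_0^tW(v)\,\dd v,\qquad A(\sigma_l)=e_1+\dots+e_l,\qquad \tau_i:=\sigma_{m(i-1)} .
$$
We say that vertex $i$ is born at time $\tau_i$, and that the $l$-th slot of the graph has time $\sigma_l$.

\begin{Proposition}\label{P:rep}
Almost surely $\sigma_l\to\infty$. The sequence $(G_n)$ can be realized so that, given the environment, the slots are independent, and a slot with time $t$ picks $j\le M(t)$ with probability
$$p_t(j):=w_j(t)/W(t).$$
\end{Proposition}

\noindent{\it Proof.} Let the degree of $j$ evolve from time $\tau_j$ as a Yule process with rate $F_j$ started from $m$, and create a new vertex at every $m$-th jump of the whole system. The successive jumps give the targets of the slots (see \cite{AGS}). The total rate after $l$ jumps is at most $2l+m$, so there is no explosion.

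By Kendall's representation \cite{Ke}, the jumps of vertex $j$ form a Poisson process with intensity $w_j(t)$, given $F_j$ and an independent variable $\xi_j$ with law $\Gamma_m$. Condition on all the $(F_j,\xi_j)$. The total intensity $W$ depends on the past jump times, but not on which vertices jumped. Hence the jump times have the law of $(\sigma_l)$, and given these times the labels are independent with laws $p_{\sigma_l}$. \qed

\section{Outline of the proof}\label{S:outline}

We write $\P$ for the conditional law given the environment. The letters $K$ and $c$ stand for positive finite constants which can change between lines. Unless we say otherwise, they and the constants in $O(\cdot)$ and $\asymp$ may depend on the environment. By the law of the iterated logarithm, almost surely
\begin{equation}\label{AM}
A(t)=mM(t)+O\big(M(t)^{2/3}\big).
\end{equation}

The central estimate describes one step of an ancestral line in the condensation phase. Under \eqref{RV}, put
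$$
\eta:=\frac{\alpha-1}{2\alpha},\qquad b:=\frac{2(5+2\alpha)}{\alpha-1},
$$
$$
S_t:=\{j:\ t-t^{1-\eta}\le\tau_j<t\},\qquad H_t:=\{j:\ \log t\le\tau_j<(\log t)(\log\log t)^b\}.
$$
A step from time $t$ is \emph{short} if it lands in $S_t$, and is a \emph{big jump} if it lands in $H_t$.

\begin{Proposition}\label{P:jump}
Assume \eqref{RV} and $\rho<1$. Almost surely, as $t\to\infty$, we have $W(t)\sim A(t)$ and
$$
p_t(S_t)=\rho+O\Big(\frac1{\log\log t}\Big),\qquad p_t(H_t)=1-\rho+O\Big(\frac1{\log\log t}\Big).
$$
\end{Proposition}

We also need to know that two big jumps rarely have the same target. Let $I(s):=[s/2,\ s(\log s)^{b+1}]$.

\begin{Proposition}\label{P:max}
Assume \eqref{RV} and $\rho<1$. There are events $E_s$, determined by the environment, and a deterministic $K_0$ with $\p(E_s^c)\le K_0(\log s)^{-1/5}$, such that the following holds almost surely. For all large $s$, on $E_s$,
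$$
\sup_{t\in I(s)}\ \max_j\, p_t(j)\le(\log s)^{-1/2}.
$$
\end{Proposition}

For the tree, \cite{DMM17} shows that the largest degree belongs to a vertex born at a time of order $\log t$, and that its share vanishes. The two propositions give quantitative statements of this kind for every $m$, and the first one locates the whole condensate.

Here is the informal picture. After tilting by $\ee^{-t}$, the length of a step has density $k(v)=\e[F\ee^{-(1-F)v}]$. This density has mass $\rho$ and a tail of order roughly $v^{-\alpha}$. As in \cite{BHM}, the missing mass $1-\rho$ is carried by one big jump, here to a vertex with $1-F_j$ of order $1/t$. Such a vertex exists only once the graph has about $t^\alpha$ vertices, which happens at a time of order $\log t$.

In a tree, a line must make $\log^*n$ such jumps to reach the root. For $m\ge2$, any two typical targets of big jumps have a common neighbour, so one jump on each side is enough. At $\rho=1$ no mass is missing. A vertex of age $v$ can, however, have exponentially many neighbours, and one of them makes a step of length $\ee^{cv}$. Each exponentiation thus costs two edges on each side.

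\medskip
\noindent{\it Proof of Theorem \ref{T:tree} (ii), assuming Propositions \ref{P:jump} and \ref{P:max}.}
Fix a large $R$. Let $s_q$ be the $q$-fold iterated logarithm of $n$, and let $q_*$ be the largest $q$ with $s_q\ge R$. Then $q_*=\log^*n+O(1)$ for fixed $R$. Put $I_q:=I(s_q)$ and $I'_q:=I_q\cap[3s_q/4,\infty)$. If $R$ is large, the windows $I_q$, $q\le q_*+1$, are disjoint, and for $q\le q_*$:
\begin{itemize}
\item a big jump from a time in $I_q$ lands on a vertex born in $I'_{q+1}$;
\item a line which starts in $I_q'$ stays in $I_q$ during $\log s_q$ consecutive short steps.
\end{itemize}
Since $(\log A)'=W/A\to1$, we have $M(t)=\ee^{(1+o(1))t}$. So $\tau_U,\tau_V\in I_1'$ with high probability.

Reveal the ancestral lines of $U$ and $V$ by always moving the one whose current vertex is younger. Until they meet, each move uses a new slot. They can only meet when the moving line lands on the current vertex of the other.

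By Proposition \ref{P:jump}, the numbers of steps which the two lines make from $I_q$ can be coupled with variables $N_q,N'_q$, independent of each other and over $q$, with $\P(N_q=l)=\P(N'_q=l)=\rho^{l-1}(1-\rho)$ for $l\ge1$. The coupling fails in window $q$ with probability at most $K/\log\log s_q$. On $E_{s_q}$, the probability that one of these steps produces a meeting is at most $K(\log s_q)^{-1/2}$. Since $s_{q-1}=\ee^{s_q}$, the sum over $q\le q_*$ of these errors and of $\p(E_{s_q}^c)$ tends to $0$ as $R\to\infty$, uniformly in $n$.

Outside these exceptional events, both lines reach vertices born before time $R':=R(\log R)^{b+1}$ without meeting earlier. Therefore
$$
0\le d_n-\sum_{q\le q_*}(N_q+N_q')\le M(R').
$$
The variables $N_q$ have mean $1/(1-\rho)$ and variance $\rho/(1-\rho)^2$. Apply the central limit theorem, and then let $R\to\infty$. \qed

\medskip
Section \ref{S:prel} contains the estimates on the environment, and Section \ref{S:jump} proves the two propositions. Theorem \ref{T:graph} (iii) is proved in Section \ref{S:limit}, and the remaining statements in Section \ref{S:rest}. We use Karamata's theorems and Potter's bounds \cite{BGT} freely.

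\section{Preliminaries on the environment}\label{S:prel}

Almost surely, $\xi_j=O(\log(1+j))$ and
\begin{equation}\label{GC}
\sup_{J\text{ interval}}\Big|\sum_{j\le l}\xi_j1_{\{F_j\in J\}}-ml\mu(J)\Big|=O(l^{2/3}).
\end{equation}
To see \eqref{GC}, write $F_j$ as a monotone function of a uniform variable, apply Bernstein's inequality on a grid of $l$ points, and use the Borel--Cantelli lemma.

The proof of the first lemma adapts the bootstrap argument of \cite{DO}.

\begin{Lemma}\label{L:growth}
Almost surely, $W(t)\asymp M(t)=\ee^{(\lambda+o(1))t}$ and $\limsup_{t\to\infty} W(t)/A(t)\le\lambda$. If $\rho\ge1$, then $W(t)/A(t)\to\lambda$.
\end{Lemma}

\noindent{\it Proof.} Let $B(t):=\sum_{j\le M(t)}\xi_j\ee^{F_j(t-\tau_j)}$. Then $B(t)=A(t)+\sum_{j\le M(t)}\xi_j\sim2A(t)$ by \eqref{AM}. Since $\sum_{j\le M(t)}\xi_jF_j\le W(t)\le B(t)$, we get $W\asymp M$.

Let $\theta:=\limsup W/A\le2$ and $\theta'>\max(\theta,1)$. As $W/A=(\log A)'$, for each fixed $z\in(0,1)$ and large $t$, every $j\le zM(t)$ satisfies $t-\tau_j\ge\log(1/z)/\theta'$. Apply the strong law of large numbers on blocks of indices $zM(t)<j\le z'M(t)$. For $\psi(f)=f$ or $\psi(f)=1-f$, this gives
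\begin{equation}\label{boot}
\liminf_{t\to\infty}\frac1{A(t)}\sum_{j\le M(t)}\xi_j\psi(F_j)\ee^{F_j(t-\tau_j)}\ge\int_0^1\e\big[\psi(F)z^{-F/\theta'}\big]\dd z=\e\Big[\frac{\theta'\psi(F)}{\theta'-F}\Big].
\end{equation}
Suppose that $\theta>\lambda$. With $\psi(f)=1-f$ the sum equals $B-W$, so letting $\theta'\downarrow\theta$ yields
$$
\theta\le2-\e\Big[\frac{\theta(1-F)}{\theta-F}\Big]=\theta+(\theta-1)(\varphi(\theta)-1)<\theta .
$$
Hence $\theta\le\lambda$. Now take $\psi(f)=f$ and $\theta'\downarrow\lambda$ in \eqref{boot}. We get $\liminf W/A\ge\lambda\varphi(\lambda)$, which equals $\lambda$ if $\rho\ge1$.

The growth rate of $M$ follows when $\rho\ge1$. When $\rho<1$, the missing lower bound comes from $W\ge w_j$, with $F_j$ arbitrarily close to $1$. \qed

\medskip
Consequently, for every small $\varepsilon>0$, all $t\in(\tau_{i-1},\tau_i]$ and all $j<i$,
\begin{equation}\label{age}
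t-\tau_j\ge\frac{\log(i/j)}{\lambda+\varepsilon}-K,\qquad\text{and, if }\rho\ge1,\qquad t-\tau_j\le\frac{\log(i/j)}{\lambda-\varepsilon}+K .
\end{equation}
Given $n$, put $t_0:=\tau_{\lceil n/2\rceil}$ and $\omega_j:=w_j(t_0)$ for $j\le M(t_0)$. We call the vertices $\lceil n/2\rceil<i\le n$ \emph{connectors}. Weights increase with time, so
\begin{equation}\label{conn}
\text{each slot of a connector picks $j\le M(t_0)$ with probability at least }c\,\omega_j/n .
\end{equation}

In the rest of this section $\rho\le1$. Define the tilted quantities
$$
x(t):=\ee^{-t}W(t),\qquad y_s(t):=\ee^{-t}\sum_{j:\,\tau_j<s}w_j(t)\quad(t\ge s),
$$
$$
k(v):=\e\big[F\ee^{-(1-F)v}\big],\qquad u:=\sum_{l\ge1}k^{*l}.
$$
Then $p_t(\{j:\tau_j<s\})=y_s(t)/x(t)$ and $\int_0^\infty k=\rho$. The function $y_s$ is non-increasing and log-convex, and $y_s(t)\le x(t)$ with equality at $t=s$. By Lemma \ref{L:growth}, $\ee^{-t}M(t)\asymp x(t)=\ee^{o(t)}$. Under \eqref{RV}, $k$ is regularly varying with index $-\alpha$.

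\begin{Lemma}\label{L:renewal}
Let $\rho\le1$. Almost surely, uniformly in $0<s\le s'\le t$,
\begin{align}
y_{s'}(t)-y_s(t)&=\int_s^{s'}k(t-v)x(v)\,\dd v+O(\ee^{-s/4}),\label{R1}\\
x(t)&=y_s(t)+\int_s^tu(t-v)y_s(v)\,\dd v+O\big((1+t)\ee^{-s/4}\big).\label{R2}
\end{align}
\end{Lemma}

\noindent{\it Proof.} Since $f\ee^{f(t-\tau)}=f\ee^{f(t-s')}+\int_\tau^{s'}f^2\ee^{f(t-v)}\dd v$, we have
$$
\ee^t\big(y_{s'}(t)-y_s(t)\big)=\sum_{M(s)<j\le M(s')}\xi_jF_j\ee^{F_j(t-s')}+\int_s^{s'}\sum_{M(s)<j\le M(v)}\xi_jF_j^2\ee^{F_j(t-v)}\,\dd v .
$$
The function $f\mapsto f^2\ee^{f(t-v)}$ is non-decreasing and at most $\ee^{t-v}$, so it is a mixture of indicators of intervals. By \eqref{GC} and \eqref{AM}, the last sum equals $(A(v)-A(s))\,\e[F^2\ee^{F(t-v)}]$ up to an error
$$O\big(\ee^{t-v}M(v)^{2/3}\big)=O(\ee^{t-v/4}).$$
The first sum is treated in the same way. After an integration by parts, the main terms add up to $\int_s^{s'}\e[F\ee^{F(t-v)}]W(v)\,\dd v$. This proves \eqref{R1}.

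For $s'=t$, \eqref{R1} is a renewal equation for $x$ on $[s,\infty)$. Solving it gives \eqref{R2}, because $\int_0^tu=O(1+t)$. \qed

\medskip
Equation \eqref{R2} leaves the vertices born before $s$ to be estimated. Put
$$
Y_j(t):=\xi_jF_j\ee^{-(1-F_j)t},\qquad\Sigma_l(t):=\sum_{j\le l}Y_j(t).
$$
The $Y_j(t)$ are i.i.d., with mean $mk(t)$ and second moment at most $m(m+1)k(t)$. Since $\Sigma_l(t)/l$ is a reversed martingale, Doob's inequalities give
\begin{equation}\label{Doob}
\p\Big(\sup_{l\ge1}\frac{\Sigma_l(t)}l>zk(t)\Big)\le\frac mz,\qquad
\p\Big(\sup_{l\ge l_0}\Big|\frac{\Sigma_l(t)}{l}-mk(t)\Big|>\frac{mk(t)}2\Big)\le\frac8{l_0k(t)} .
\end{equation}

\begin{Lemma}\label{L:iid}
Assume \eqref{RV}, and fix $\varepsilon_0>0$ with $1+\varepsilon_0<\alpha(1-\varepsilon_0)$. Almost surely, for all large $t$:

(a) $\Sigma_l(t)\le Klk(t)(\log t)^2$ for all $l\ge1$;

(b) $c\,lk(t)\le\Sigma_l(t)\le Klk(t)$ for all $l\ge t^{3\alpha/2}$;

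(c) $1-F_j>t^{\varepsilon_0-1}$ for all $j\le t^{1+\varepsilon_0}$.
\end{Lemma}

\noindent{\it Proof.} Along $t=2^r$, the probabilities of failure are summable in $r$. This follows from \eqref{Doob} for (a) and (b), and from a union bound for (c). It remains true if the thresholds are multiplied by constants. Monotonicity in $t$ and $k(2t)\asymp k(t)$ then cover all large $t$. \qed

\medskip
We have $\ee^{-t}w_j(t)=\ee^{-\tau_j}Y_j(t-\tau_j)$ and $\ee^{-\tau_j}=\int_{\tau_j}^\infty\ee^{-v}\dd v$. Hence, for $0\le s\le s'\le t/2$ and with $y_0:=0$,
\begin{equation}\label{Abel}
y_{s'}(t)\ge\int_0^{s'}\ee^{-v}\Sigma_{M(v)}(t)\,\dd v,\qquad
y_{s'}(t)-y_s(t)\le\int_s^\infty\ee^{-v}\Sigma_{M(v\wedge s')}(t/2)\,\dd v .
\end{equation}
Let $\bar x(s):=1+\sup_{(0,s]}x$. Under \eqref{RV}, the second bound and Lemma \ref{L:iid} (a) give
\begin{equation}\label{old}
y_s(t)\le Ks\,\bar x(s)\,k(t)(\log t)^2\qquad\text{for large $s$ and all }t\ge2s .
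\end{equation}

\section{Proof of Propositions \ref{P:jump} and \ref{P:max}}\label{S:jump}

In this section \eqref{RV} holds, $\rho<1$, and $h:=\log t$. In a sum of $l$ terms equal to $v$, one term is at least $v/l$. Therefore $k^{*l}(v)\le l\rho^{l-1}k(v/l)$, and Potter's bounds give
\begin{equation}\label{uk}
u(v)\le Kk(v),\qquad\int_0^\infty u=\frac\rho{1-\rho}.
\end{equation}
This is the standard big jump bound for defective renewal densities; see \cite{CNW}.

\medskip
\noindent{\it Proof of Proposition \ref{P:jump}.}

\smallskip
\noindent{\bf Step 1: upper bound on $x$.} Take $s=h^2$ in \eqref{R2}, and split the integral at $t/2$. By \eqref{uk},
$$
x(t)\le Ky_s(t/2)+Kk(t)\int_s^{t/2}y_s(v)\,\dd v+O(t\ee^{-h^2/4}).
$$
Use $y_s\le\bar x(s)$ on $[s,2s]$ and \eqref{old} beyond $2s$. This gives $x(t)\le Kk(t)h^4\,\bar x(t)$. Since $k(t)h^4\to0$, the function $x$ is bounded. Hence, for large $t$,
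\begin{equation}\label{up}
x(t)\le Kk(t)(\log t)^4 .
\end{equation}

\noindent{\bf Step 2: lower bound.} For $v\ge2\alpha h$ we have $M(v)\ge t^{3\alpha/2}$. By \eqref{Abel} and Lemma \ref{L:iid} (b),
$$
x(t)\ge y_{\sqrt t}(t)\ge c\,k(t)\int_{2\alpha h}^{3\alpha h}x(v)\,\dd v .
$$
We use this inequality three times. Inserting $x(v)=\ee^{o(v)}$ gives $x(t)\ge t^{-2\alpha}$ for large $t$. Inserting the latter bound gives $x(t)\ge k(t)(\log t)^{-2\alpha}$. Inserting this one gives
\begin{equation}\label{low}
x(t)\ge y_{\sqrt t}(t)\ge c\,k(t)\,hk(h)\,(\log h)^{-2\alpha}.
\end{equation}
In particular, $x(t)$ and $y_{\sqrt t}(t)$ are both $t^{-\alpha+o(1)}$.

\smallskip
\noindent{\bf Step 3: where the big jump lands.} Since $M(h)=t^{1+o(1)}$, Lemma \ref{L:iid} (c) gives
\begin{equation}\label{early}
y_h(t)\le Kt^2\exp(-t^{\varepsilon_0}/2).
\end{equation}
Let $H:=h(\log h)^b$. By \eqref{Abel}, Lemma \ref{L:iid} (b) and \eqref{up},
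$$
y_{\sqrt t}(t)-y_H(t)\le Kk(t)\int_H^\infty x(v)\,\dd v\le Kk(t)\,Hk(H)(\log H)^4\le Kk(t)\,hk(h)\,(\log h)^{4-b(\alpha-1)/2}.
$$
By \eqref{low} and the choice of $b$, this is at most $Kx(t)/\log h$. Thus
\begin{equation}\label{land}
p_t(H_t)=\frac{y_{\sqrt t}(t)}{x(t)}+O\Big(\frac1{\log\log t}\Big).
\end{equation}

\noindent{\bf Step 4: the probability of the big jump.} Let $t'\in[t-\sqrt t,t]$. Splitting at $t/2$ and using \eqref{up}, we find
\begin{equation}\label{middle}
\int_{\sqrt t}^{t'-t^{1-\eta}}k(t'-v)x(v)\,\dd v\le Kk(t)\int_{\sqrt t}^\infty x+k(t^{1-\eta})\int_{t/2}^\infty x\le t^{-\alpha-(\alpha-1)/2+o(1)}.
\end{equation}
By \eqref{R1}, the vertices born in $[\sqrt t,\,t-t^{1-\eta})$ therefore have $p_t$-mass $O(t^{-\delta})$, for some $\delta>0$.

Write $y:=y_{\sqrt t}$. For $v\in[t-2t^{1-\eta},t]$, log-convexity gives
$$
0\le\log\frac{y(v)}{y(t)}\le\frac{t-v}{t-\sqrt t}\,\log\frac{x(\sqrt t)}{y(t)}=O(t^{-\eta}\log t).
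$$
Now apply \eqref{R2} at time $t'$ with $s=\sqrt t$. The range $v\le t'-t^{1-\eta}$ is negligible, by \eqref{uk}, \eqref{middle} and $y\le x$. On the remaining range $y$ is nearly constant. After decreasing $\delta$, we obtain
\begin{equation}\label{flat}
x(t')=\frac{y(t)}{1-\rho}\big(1+O(t^{-\delta})\big)\qquad\text{uniformly in }t'\in[t-\sqrt t,t].
\end{equation}
With $t'=t$, this and \eqref{land} give the estimate of $p_t(H_t)$. They also give $p_t(S_t)=\rho+O(t^{-\delta})$. Finally, \eqref{flat} and the boundedness of $x$ show that $A(t)=\int_0^t\ee^vx(v)\,\dd v\sim\ee^tx(t)=W(t)$. \qed

\medskip
\noindent{\it Proof of Proposition \ref{P:max}.} Let $E_s$ be the event that
$$\sup_{l\ge1}\frac{\Sigma_l(2^{r-1})}{l}\le k(2^r)(\log s)^{1/4}$$
for every integer $r$ such that $[2^r,2^{r+1}]$ meets $I(s)$. There are $O(\log\log s)$ such integers, so \eqref{Doob} gives the bound on $\p(E_s^c)$.

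Let $t\in I(s)$, so that $h\sim\log s$. If $h\le\tau_j<\sqrt t$, then \eqref{up} gives $j\ee^{-\tau_j}\le Kx(\tau_j)\le Kk(h)(\log h)^4$. Hence, on $E_s$,
$$
\ee^{-t}w_j(t)\le\ee^{-\tau_j}\Sigma_j(t/2)\le Kk(t)\,h^{1/4}k(h)(\log h)^4 .
$$
By \eqref{low}, $p_t(j)\le Kh^{-3/4}(\log h)^{4+2\alpha}$. If $\tau_j<h$, use \eqref{early}. If $\tau_j\ge\sqrt t$, use $\ee^{-t}w_j(t)\le\xi_j\ee^{-\tau_j}\le\ee^{-\sqrt t/2}$. In each case $p_t(j)\le(\log s)^{-1/2}$ for large $s$. \qed

\section{Proof of Theorem \ref{T:graph} (iii)}\label{S:limit}

Call \emph{hubs} of $G_n$ the elements of $\mathcal H:=\{j\le n^{1/4}:\ \omega_j\ge n^{2/3}\}$. By \eqref{conn}, two given hubs are not joined by a connector with probability at most $\exp(-cn^{1/3})$. So, with high probability,
\begin{equation}\label{common}
\text{any two hubs are at distance at most }2 .
\end{equation}
Let $D_n$ and $D_n'$ be the distances from $U$ and $V$ to $\mathcal H$.

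\medskip
\noindent{\bf The neighbourhoods of $U$ and $V$.} Give vertex $j$ the type $(a_j,F_j,\xi_j)$, where $a_j:=\tau_n-\tau_j$. Since $W\sim A\sim mM$, we have $a_j=\log(n/j)+o(1)$ uniformly in $j\ge\varepsilon n$, for each $\varepsilon>0$. By the strong law on blocks of indices, the empirical law of the types converges to $\ee^{-a}\dd a\otimes\mu\otimes\Gamma_m$. The $\xi_j$ are uniformly integrable under these empirical laws. Uniformly in $\varepsilon n\le j<i\le n$, a slot of $i$ picks $j$ with probability
\begin{equation}\label{kernel}
(1+o(1))\,\frac{\xi_jF_j\,\ee^{F_j(a_j-a_i)+a_i}}{mn}.
\end{equation}

Fix a vertex $i$ of bounded age and sum \eqref{kernel} over $j$. On bounded ranges of ages, the law of the type $(a_i+v,f,\xi)$ of the target of a slot of $i$ converges to
$$f\ee^{-(1-f)v}\,\dd v\,\mu(\dd f)\,\frac\xi m\Gamma_m(\dd\xi)=f\ee^{-(1-f)v}\,\dd v\,\mu(\dd f)\,\Gamma_{m+1}(\dd\xi).$$
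This measure has mass $\rho$.

The time $t$ of the slot is $t_0+O(1)$, so $H_t\subset\{j\le n^{1/4}\}$. The vertices $j\le n^{1/4}$ outside $\mathcal H$ have total weight $O(n^{11/12})$ at time $t$. By Proposition \ref{P:jump}, the slot picks a hub with probability at least $1-\rho-o(1)$. These two possibilities exhaust the mass. So each slot behaves asymptotically like a free out-edge of $\mathc T$.

Next, fix $j$ of bounded age. There are about $mn\ee^{-a'}\dd a'$ slots of age in $\dd a'$. They are independent, and each picks $j$ with the probability \eqref{kernel}, which is of order $1/n$. Hence the types of the in-neighbours of $j$ converge to a Poisson process with intensity $\xi_jF_j\ee^{F_j(a_j-a')}\dd a'\otimes\mu\otimes\Gamma_m$ on $\{a'<a_j\}$.

Now explore $G_n$ breadth-first from $U$ and from $V$, up to a fixed depth $r$. When a slot picks a hub, record only this fact and do not go further. By induction on the number of explored vertices, this number is tight, and so are their ages and their $\xi$'s. All we know about an unrevealed slot is that it avoids the explored vertices, an event of probability $1-O(1/n)$. The probability of finding the same vertex outside $\mathcal H$ twice is also $O(1/n)$. Therefore, with high probability the two explorations are disjoint trees, and they converge in law to two independent copies of $\mathcal T$ cut at depth $r$. As $D$ is finite,
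$$(D_n,D_n')\longrightarrow(D,D')\qquad\text{in law}.$$

\noindent{\bf Joining the two neighbourhoods.} By \eqref{common}, $d_n\le D_n+D_n'+2$ with high probability. For the converse, choose $r$ so large that $D_n+D_n'+2\le r$ with probability close to $1$. Since the explorations are disjoint, a path of length at most $r$ from $U$ to $V$ must contain a hub. Its first hub $J$ is the target of a slot found from $U$, and its last hub $J'$ is the target of a slot found from $V$. The length of the path is at least $D_n+D_n'+\mathrm{dist}(J,J')$. It remains to show that $\mathrm{dist}(J,J')\ge2$ with high probability, for each of the finitely many pairs of such slots.

Condition on the explorations and on the slots of the hubs, which determine the edges inside $\mathcal H$. Then $J$ and $J'$ are independent, with laws of the form $p_t(\,\cdot\mid\mathcal H)$, where $t\in I(\log n)$. On $E_{\log n}$, all atoms of these laws are at most $\delta_n:=K(\log\log n)^{-1/2}$. If $\mathrm{dist}(J,J')\le1$, then either $J=J'$, or one of the two is among the $m$ targets of the other. This has probability at most $(2m+1)\delta_n\to0$.

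Thus $d_n=D_n+D_n'+2$ with high probability. Since $\p(D=1)=1-\rho^m$, the proof is complete. \qed

\section{The fit-get-richer phase and the threshold}\label{S:rest}

We begin with the length of a step at the threshold.

\begin{Lemma}\label{L:crit}
Assume \eqref{RV} and $\rho=1$, and let $0<\delta<\min(1,\alpha-1)$. Almost surely, for all large $t$ and $1\le v\le t/2$,
$$
c\,v^{-\alpha-2}\le p_t(\{j:\tau_j<t-v\})\le Kv^{-\delta}.
$$
By monotonicity, the upper bound holds for all $v\ge1$.
\end{Lemma}

\noindent{\it Proof.} Now $k$ is a probability density with a finite moment of order $\delta$. Since $v\mapsto v^\delta$ is subadditive, Markov's inequality shows that a sum of $l\le cv^\delta$ independent steps is at most $v$ with probability at least $1/2$. Hence $1+\int_0^vu\ge cv^\delta$. As $y_{t-v}$ is non-increasing, \eqref{R2} gives
$$x(t)\ge y_{t-v}(t)\Big(1+\int_0^vu\Big)-O(t\ee^{-t/8}).$$
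Since $x(t)=\ee^{o(t)}$, the upper bound follows.

In the other direction, $y_s\le x(s)$ in \eqref{R2} gives $x(t)\le K(1+t-s)x(s)$ for $t/3\le s\le t$. Apply \eqref{R1} on $[t-v-1,t-v]$. It gives $y_{t-v}(t)\ge c\,k(v+1)x(t)/(v+2)-O(\ee^{-t/12})$, which implies the lower bound. \qed

\subsection{Upper bounds in Theorem \ref{T:graph} (i) and (ii)}

We use layers of vertices of increasing weight, as in \cite{DHH}. Put
$$
Q(z):=\frac1n\sum_{j\le M(t_0)}\omega_j1_{\{\omega_j\ge z\}} .
$$
Let $\gamma<1/\lambda$, and call $j$ \emph{good} if $F_j\ge f_0$ and $\xi_j\ge1$. If $f_0<1$ is close enough to $1$, then \eqref{age} gives $\omega_j\ge c(n/j)^\gamma$ for good $j\le M(t_0)$. There is an $l_0$ such that, for all $l\ge l_0$, at least $cl$ of the first $l$ vertices are good. Keeping only the good $j\le cnz^{-1/\gamma}$, with $\gamma$ close to $1/\lambda$, we get for any $\kappa>\lambda-1$, any $\beta<1/\lambda$ and large $n$,
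\begin{equation}\label{Q1}
Q(z)\ge c\,z^{-\kappa},\qquad1\le z\le n^\beta .
\end{equation}
If $\rho=1$ and \eqref{RV} holds, there is a $z_0$ such that, for large $n$,
\begin{equation}\label{Q2}
Q(z)\ge c\,(\log z)^{-\alpha-2},\qquad z_0\le z\le n^{1/5}.
\end{equation}
Indeed, apply Lemma \ref{L:crit} at time $t_0\sim\log n$ with $v=2\log z$. Among the vertices born before $t_0-v$, those with $\omega_j<z$ have total weight at most $zM(t_0-v)\le Kz\ee^{-3v/4}n=Kz^{-1/2}n$, which is negligible.

\begin{Lemma}\label{L:layers}
Let $m\ge2$ and $\beta>1/2$. For almost every environment there is a $c>0$ with the following property. Let $z_1\ge1$ be fixed, and let $z_2,\dots,z_\ell$ depend on $n$, with $z_\ell\ge n^\beta$ and $\ell=O(\log n)$. Then for each $\varepsilon>0$ there is an $L$ such that, for large $n$,
$$
\P(d_n>4\ell+L)\le\varepsilon+2\sum_{r<\ell}\exp\big(-c\,z_rQ(z_{r+1})/r^2\big).
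$$
\end{Lemma}

\noindent{\it Proof.} Follow the first slots from $U$. From any $i>2l_0$, the next vertex is good and at most $i/2$ with probability at least $c$. So, with probability at least $1-\varepsilon/4$, within a bounded number of steps we reach either a good vertex with $\omega_j\ge z_1$, or a vertex $j\le2l_0$. In the second case we are within distance $2l_0$ of the first good vertex, whose weight tends to infinity. Do the same from $V$.

Discard the boundedly many connectors whose slots have been revealed. Split the others into disjoint sets $C_1,\dots,C_\ell$ with $|C_r|\ge cn/r^2$. Suppose that we have reached a vertex $j$ with $\omega_j\ge z_r$, using only $C_1,\dots,C_{r-1}$. By \eqref{conn}, each connector in $C_r$ independently has probability at least $c\,z_rQ(z_{r+1})/n$ to send its first slot to $j$ and its second slot to a vertex of weight at least $z_{r+1}$. So two more edges take us to the next layer, except with probability at most $\exp(-cz_rQ(z_{r+1})/r^2)$.

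Finally, the two vertices of weight at least $z_\ell$ reached from $U$ and $V$ are joined by a connector in $C_\ell$, except with probability at most $\exp(-cz_\ell^2/(n\ell^2))\to0$. \qed

\medskip
For (i), choose $\lambda-1<\kappa<\kappa'<1$ and $1/2<\beta<1/\lambda$. Let $z_{r+1}:=\min(z_r^{1/\kappa'},n^\beta)$, stopped on reaching $n^\beta$. By \eqref{Q1}, $z_rQ(z_{r+1})\ge cz_r^{1-\kappa/\kappa'}$, so the sum in Lemma \ref{L:layers} is small when $z_1$ is large. Moreover $\ell\le\log\log n/|\log\kappa'|+O(1)$. Letting $\kappa'\downarrow\lambda-1$ gives the upper bound in (i), including the case $\lambda=1$.

For (ii), let $a:=1/(2\alpha+4)$ and $z_{r+1}:=\min(\exp(z_r^a),n^{1/5})$ until $n^{1/5}$ is reached. Then add a last layer $z_\ell:=n^{2/3}$. By \eqref{Q2}, and by \eqref{Q1} with $\kappa=1/10$ for the last layer, $z_rQ(z_{r+1})\ge cz_r^{1/2}$ for all $r<\ell$. If $z_1$ is large, then $z_{r+1}^{a/2}\ge\exp(z_r^{a/2})$ before the cut-off, so $\ell\le\log^*n+O(1)$. Hence $(d_n-4\log^*n)^+$ is tight.

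\subsection{Lower bounds in Theorem \ref{T:graph} (i) and (ii)}

For $j<i$, let $q(i,j)=q(j,i)$ be the sum, over the slots of $i$, of the probability of picking $j$. The edges of a self-avoiding path use distinct slots. So, given the environment, the path $(v_0,\dots,v_l)$ is present with probability at most $\prod_rq(v_{r-1},v_r)$.

\medskip
\noindent{\bf The case $\rho>1$.} We use the following theorem of \cite{DMM12}. Let $\gamma\in(1/2,1)$, and suppose that for some constant $C$, all $n$ and all distinct $v_0,\dots,v_l\le n$, a random graph on $\{1,\dots,n\}$ contains the path $(v_0,\dots,v_l)$ with probability at most
\begin{equation}\label{PA}
\prod_{r=1}^lC\,(v_{r-1}\wedge v_r)^{-\gamma}(v_{r-1}\vee v_r)^{\gamma-1}.
\end{equation}
Then the distance between two independent uniform vertices is, with high probability, at least $(4-o(1))\log\log n/\log\frac\gamma{1-\gamma}$.

Fix $\gamma\in(1/\lambda,1)$. For deterministic $K$, let $\Omega_K$ be the event that $q(i,j)\le K\xi_j\,j^{-\gamma}i^{\gamma-1}$ for all $j<i$. By \eqref{age}, $\p(\Omega_K)\to1$ as $K\to\infty$. Each $\xi_j$ occurs at most twice in the bound for a path. Taking expectations shows that \eqref{PA} holds under $\p(\,\cdot\mid\Omega_K)$, with $C=mK\,\e[(1+\xi_1)^2]/\p(\Omega_K)$. Let $K\to\infty$ and $\gamma\downarrow1/\lambda$. This completes the proof of (i).

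\medskip
\noindent{\bf The case $\rho=1$.} Fix $\delta$ as in Lemma \ref{L:crit}. For deterministic $K$, let now $\Omega_K$ be the event that, for all $j<i$ and $v\ge1$,
\begin{equation}\label{OK}
q(i,j)\le K\xi_j\,\frac i{j^2},\qquad\sum_{j'\le i\ee^{-v}}q(i,j')\le Kv^{-\delta}.
\end{equation}
By \eqref{age} and Lemma \ref{L:crit}, $\p(\Omega_K)\to1$ as $K\to\infty$. Take $b_0$ large, and set
$$b_1:=2b_0,\qquad b_{r+1}:=\exp(7b_{r-1}/\delta),\qquad\mathcal V_r:=\{j:\ n\ee^{-b_r}<j\le n\}.$$
Then $b_{r+1}\ge2b_r$. On $\Omega_K$,
\begin{equation}\label{qV}
q(i,j)\le K(1+\xi_i)(1+\xi_j)\,\ee^{2b_r}/n\qquad\text{for }i,j\in\mathcal V_r .
\end{equation}
Let $R$ be the largest $r$ with $b_r\le\sqrt{\log n}$. The numbers $b_r':=14b_r/\delta$ satisfy $b'_{r+2}\le\exp(b'_r)$, so $R\ge2\log^*n-O(1)$. Also $R=O(\log\log n)$.

Call a self-avoiding path $(v_0,\dots,v_l)$ \emph{admissible} if $v_r\in\mathcal V_r$ for all $r$. Let $\mathcal B_l$ be the event that some admissible path of length $l$ from $U$ ends at a vertex with a neighbour outside $\mathcal V_{l+1}$. Such a neighbour is at most $v_l\ee^{-b_{l+1}/2}$, and it is picked by a slot of $v_l$ which the path does not use. On $\Omega_K$, this has probability at most $K(b_{l+1}/2)^{-\delta}$.

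For $l\ge1$, we bound the first $l-1$ edges of the path by \eqref{qV}. For the last edge we separate older and younger $v_l$, which gives
$$\sum_{v_l}q(v_{l-1},v_l)\le m+K\xi_{v_{l-1}}\ee^{2b_{l-1}}.$$
This last bound involves $b_{l-1}$ rather than $b_l$, which is the reason for the two edges per exponentiation. Taking expectations over the $\xi_j$, we get, with $K_1$ deterministic and depending only on $K$ and $m$,
$$
\p(\mathcal B_l\cap\Omega_K)\le K_1^{l+1}\,b_{l+1}^{-\delta}\,\exp\Big(2b_{l-1}+2\sum_{r=1}^{l-1}b_r\Big)\le K_1^{l+1}\,\ee^{-b_{l-1}} .
$$
Moreover $\p(\mathcal B_0\cap\Omega_K)\le Kb_0^{-\delta}$ and $\p(U\notin\mathcal V_0)\le\ee^{-b_0}$. The sum of all these bounds tends to $0$ as $b_0\to\infty$. The same holds for $V$.

Outside these events, $d_n\le2R$ implies that $U$ and $V$ are joined by a self-avoiding path of length at most $2R$ inside $\mathcal V_R$. By \eqref{qV}, the probability that this happens on $\Omega_K$ is at most
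$$
\frac{2R+1}n\Big(K_1\ee^{2\sqrt{\log n}}\Big)^{2R}\longrightarrow0 .
$$
So $d_n>2R\ge4\log^*n-O(1)$ with probability as close to $1$ as we wish. This proves (ii). \qed

\subsection{Proof of Theorem \ref{T:tree} (i)}

\noindent{\bf Lower bound.} Let $0<\delta'<\delta<\min(1,\alpha-1)$. By Lemma \ref{L:crit}, a step from a time of order $\log n$ has mean length $O((\log n)^{1-\delta})$. So, with high probability, the first $(\log n)^{\delta'}$ steps of each ancestral line stay among the vertices born after time $\frac12\log n$. A given such vertex is picked with probability at most $\xi_j\ee^{-\tau_j}/x(t)\le n^{-1/3}$. Hence the lines do not meet during these steps, and $d_n\ge(\log n)^{\delta'}$.

\medskip
\noindent{\bf Upper bound.} From any large $i$, a step at least halves the index with probability at least $c$. So $d_n/\log n$ is tight, which settles the case $\alpha\ge2$.

Let $\alpha<2$. We claim that, almost surely,
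\begin{equation}\label{half}
y_{t/2}(t)/x(t)\ge t^{1-\alpha-o(1)}.
\end{equation}
Given \eqref{half}, a line spends on average at most $2^{(\alpha-1+o(1))r}$ steps in the time interval $[2^r,2^{r+1})$. Summing over $2^r\le2\log n$ bounds the mean depth by $(\log n)^{\alpha-1+o(1)}$, as required.

To prove \eqref{half}, note that $\int_0^tu=t^{\alpha-1+o(1)}$ by Karamata's Tauberian theorem. The density $k$ is a mixture of exponentials, so it has a decreasing failure rate. The renewal function of such a law is concave (Brown \cite{Br}). Hence $u$ is non-increasing, and $u(t)\le t^{\alpha-2+o(1)}$.

Take $s:=20\log t$. Then $x(s)$ and $\bar x(s)$ are $t^{o(1)}$, and the error in \eqref{R2} is $O(t^{-4})$. By \eqref{old}, and by $y_s\le x(s)$ on $[s,2s]$, we have $y_s(v)\le t^{o(1)}k(v)$ for $s\le v\le t$. Since $k+k*u=u$, \eqref{R2} gives
$$x(t)\le t^{o(1)}u(t)+O(t^{-4})\le t^{\alpha-2+o(1)}.$$
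Next, integrate \eqref{R2} in time over $[s,t/2]$, and use $y_s\ge x(s)/\ee$ on $[s,s+1]$. This yields
$$
\int_s^{t/2}x\ \ge\ \frac{x(s)}{\ee}\int_0^{t/4}u-O(t^{-3})\ \ge\ t^{\alpha-1-o(1)}.
$$
By \eqref{R1}, $y_{t/2}(t)\ge k(t)\int_s^{t/2}x-O(t^{-5})\ge t^{-1-o(1)}$. Dividing by the bound on $x(t)$ gives \eqref{half}. \qed

\end{document}
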